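# Preparing thermal states of quantum systems by merging overlapping regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm that prepares the Gibbs state of any local Hamiltonian on a $D$-dimensional lattice of side $N$. Up to logarithmic factors in the exponent, it takes time $\exp(\sqrt\beta\,N^{D-1})$, where $\beta$ is the inverse temperature in units of the coupling energy. The exponents of earlier worst-case algorithms are linear in $\beta$. The algorithm uses polynomially many qubits and assumes nothing about gaps, correlations or mixing times. Its time remains subexponential in the volume down to temperatures near $1/N^2$, instead of $1/N$. A reduction from 3SAT indicates that the square root is optimal.

---

The open questions about strongly correlated matter mostly arise at low temperature, which is also where thermal states are hardest to simulate. A quantum computer can store such a state, but preparing it can require the solution of a hard optimization problem. It is therefore natural to ask how quickly the worst-case cost must grow as the temperature falls.

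Bilgin and Boixo [1], improving on Poulin and Wocjan [2], obtained time $N^{O(\beta)}$ for chains and $\exp(O(\beta N^{D-1}))$ for $D\ge2$. Chains at fixed temperature are now very well understood. They can be thermalized in polylogarithmic depth [3,4], and even by mixtures of circuits whose depth is constant in $N$, although doubly exponential in $\beta$ [5]. There has been less progress in the dependence on temperature. Classical tensor networks achieve bond dimension $(N/\epsilon)^{O(\beta)}$ [6], and a chain algorithm with time $N\exp(\tilde O(\beta+\sqrt{\beta\log(N/\epsilon)}))$ [7]. Ref. [7] also proves an area law with exponent $\beta^{2/3}$, and the existence of corresponding matrix product operators, but gives no algorithm with that exponent. Recent algorithms for arbitrary graphs divide the volume exponent by a power of its logarithm [8]. To our knowledge, the exponent $\beta N^{D-1}$ of Ref. [1] has remained the best general one, up to logarithms.

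For any finite-range Hamiltonian with bounded terms and fixed local dimension, and any $\beta\ge1$, our algorithm reaches trace-norm error $\epsilon$ in time

$$
\exp\!\Big(O\big(\sqrt\beta\,N^{D-1}\log^2(\beta N)\big)\Big)\,\mathrm{poly}(1/\epsilon). \tag{1}
$$

This improves on the bounds above, in every dimension, once $\beta\gg\log^4N$. It brings no gain at constant temperature. The time is subexponential in $N^D$ whenever $\beta\ll N^2/\log^4N$, whereas the bound of Ref. [1] requires $\beta\ll N$. The number of qubits is polynomial in $N$ and $\log\beta$. The classical memory is exponential in $\sqrt\beta N^{D-1}\log(\beta N)$.

The square root is likely optimal. At $\beta=N^\alpha$, with $0<\alpha\le2$, our exponent is $N^{D-1+\alpha/2+o(1)}$, even for sites of $O(\log^2N)$ qubits. We prove that lowering this power of $N$ for such systems would solve 3SAT instances of size $v$ in quantum time $\exp(O(v^{1-\eta'}))$, for some $\eta'>0$. The exponential time hypothesis has recently been reported to be false (see [8] and references therein), so we state this result as a reduction. The speedups described in [8] save logarithmic factors in the exponent, and we know of none that saves a power.

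Our starting point is the recursion of Ref. [1]. It thermalizes two halves and then switches on the bonds between them by post-selection. Across a cut of area $A$, this succeeds with probability $e^{-O(\beta A)}$. We instead let the halves overlap on a buffer of $\ell$ layers. We add a potential $W$ on the buffer to one half and subtract it from the other. Reconciling the two copies of the buffer costs $e^{O(\ell A)}$, but a good choice of $W$ reduces the energy mismatch from $A$ to about $A/\ell$. The exponent becomes roughly $\ell A+\beta A/\ell$, which is smallest at $\ell\approx\sqrt\beta$. Overlapping regions with such Lagrange multipliers appear in the Markov entropy decomposition [9], which has been used for Gibbs sampling under assumptions on the decay of correlations [10]. The idea of sharing a cost among $\ell$ parallel cuts comes from the area laws of Refs. [7,11].

We treat the lattice as a chain of $n\ge2$ layers, each of dimension at most $2^A$ with $A\ge2$, and write

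$$
H=\sum_{x=1}^n u_x+\sum_{x=1}^{n-1}h_x,\qquad \|u_x\|,\|h_x\|\le A. \tag{2}
$$

Here $u_x$ acts on layer $x$. The coupling $h_x$ acts on layers $x$ and $x+1$, and is a sum of at most $s$ Hermitian products $b\otimes c$, each of norm at most $A$. With $\lambda=\log(\beta nAs)$, we will prove the time bound

$$
\exp\!\big(O(\sqrt\beta\,A\,\lambda\log n)\big)\,\mathrm{poly}(1/\epsilon). \tag{3}
$$

Grouping hyperplanes puts a lattice of local dimension $d_0$ in this form, with $n\le N$, $A=O(N^{D-1}\log d_0)$ and $s=N^{D-1}\mathrm{poly}(d_0)$. Periodic boundaries are handled by folding. Thus Eq. (3) implies Eq. (1). Below, $C$ and $c$ denote positive constants whose values may change.

We begin with the merging step, assuming for now that all operations are perfect. Divide the system into regions $L,M,R$, and let $d=\dim M$. Suppose that $H=P+Q$, where $P$ acts on $LM$ and $Q$ on $MR$. We are given the Gibbs states $e^{-\beta P}/Z_P$ and $e^{-\beta Q}/Z_Q$, each with its own copy of $M$, and we want $\rho=e^{-\beta H}/Z$. After shifting $P$ and $Q$ by constants, we may assume that $0\le\beta P,\beta Q\le K$ for an integer $K\ge2$. We will produce $\rho$, to any accuracy, with probability

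$$
p\ \ge\ \frac{c}{K^4d^3}\,\frac{Z}{Z_PZ_Q}. \tag{4}
$$

Define the ramps $f_i(x)=\min\{1,\max\{0,i+1-x\}\}$ and the operators

$$
F_i=\frac{\mathrm{Tr}_M f_i(\beta P)}d,\qquad G_j=\frac{\mathrm{Tr}_M f_j(\beta Q)}d,\qquad \Omega_m=\sum_{i=0}^m F_i\otimes I_M\otimes G_{m-i}.
$$

We first show that $\Omega_m$ has some weight on every state of energy below $m/\beta$. The operator $F_i\otimes I_M$ is the average of $d^2$ unitary conjugates of $f_i(\beta P)$, one of which is $f_i(\beta P)$ itself. Hence $f_i(\beta P)\le d^2F_i\otimes I_M$. Put $y=1/(2m+2)$. The function $\varphi(x)=x/(x+y)$ is operator monotone, and $x\le\varphi(x)+y$ on $[0,1]$. Therefore

$$
f_i(\beta P)\le a_i+y,\qquad a_i:=\varphi(d^2F_i),
$$

where $0\le a_i\le1$ and $a_i\le d^2F_i/y$. Define $b_j$ from $G_j$ in the same way.

The operators $a_i$ and $b_j$ act on different regions, so $(1-a_i)(1-b_j)\ge0$. Also, $\sum_{i=0}^m(1-f_i(x))\le x$ for $x\ge0$. Together these give

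$$
\beta H\ \ge\ \sum_{i=0}^m(2-a_i-b_{m-i})-1\ \ge\ m-\sum_{i=0}^m a_ib_{m-i}\ \ge\ m-4(m+1)^2d^4\,\Omega_m. \tag{5}
$$

For $3\le m\le2K+3$, set $w_m=f_{m-2}(\beta H)$ and $\delta=1/(64K^2d^4)$. Since $m-\beta H\ge1$ on the support of $w_m$, Eq. (5) yields

$$
B_m:=w_m\Omega_mw_m\ \ge\ \delta\,w_m^2. \tag{6}
$$

This lower bound lets us correct the weights of $\Omega_m$ by an inverse square root, as in a pretty good measurement. The functions $\theta_m(x)=\max\{0,1-|x-m+3|\}$, for $3\le m\le 2K+3$, sum to one on $[0,2K]$. For a small $\xi>0$, let

$$
g_m=\big(e^{m-\beta H}\theta_m(\beta H)\big)^{1/2},\qquad V_m=g_m(B_m+\xi\delta)^{-1/2}w_m .
$$

Then $\sum_me^{-m}g_m^2=e^{-\beta H}$ and $g_m^2\le e^4$, and $w_m=1$ on the support of $g_m$. We have

$$
V_m\Omega_mV_m^\dagger=g_m^2-\xi\delta\,g_m(B_m+\xi\delta)^{-1}g_m .
$$

Eq. (6) gives both $(B_m+\xi\delta)^{-1}\le\delta^{-1}(w_m^2+\xi)^{-1}$ and $w_m^2\le B_m/\delta$. It follows that

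$$
(1-\xi)g_m^2\le V_m\Omega_mV_m^\dagger\le g_m^2,\qquad \|V_m\|^2\le e^4/\delta. \tag{7}
$$

To merge, we draw $i$ and $j$ uniformly from $\{0,\dots,2K+3\}$, and fail unless $m=i+j$ lies between $3$ and $2K+3$. We post-select on the Kraus operators $k_i(\beta P)$ and $k_j(\beta Q)$, where $k_i(x)^2=f_i(x)e^{x-i-1}\le1$. We then discard both copies of $M$ and insert a maximally mixed one. For a given $m$, this leaves the unnormalized state

$$
\frac{d\,e^{-m-2}}{(2K+4)^2Z_PZ_Q}\,\Omega_m .
$$

Finally we post-select on $\sqrt\delta\,V_m/e^2$. By Eq. (7), the sum over $m$ lies between $(1-\xi)p_0\rho$ and $p_0\rho$, where $p_0=d\delta Z/[e^6(2K+4)^2Z_PZ_Q]$. For $\xi\le 1/2$ this proves Eq. (4). The accuracy $\xi$ affects the success probability by at most a factor of two.

Next we choose $P$ and $Q$ so that the ratio in Eq. (4) is not too small. Let $M$ consist of $\ell\ge2$ layers, numbered $1,\dots,\ell$, and write

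$$
P_0=H_L+h_0+H_M,\qquad Q_0=h_\ell+H_R,\qquad H=P_0+Q_0 .
$$

Here $H_M$ and the boundary couplings $h_0,h_\ell$ obey Eq. (2), while $H_L$ and $H_R$ may be arbitrary. For Hermitian $W$ on $M$, take $P=P_0+W$ and $Q=Q_0-W$, and define $\Phi(W)=\log(Z_PZ_Q)$. With $\Lambda=(2\ell+1)A$ and $\mu=\log(\ell As)$, we claim that

$$
\min_{\|W\|\le\Lambda}\Phi(W)\ \le\ \log Z+4\log d+C\beta A\mu^2/\ell. \tag{8}
$$

The claim rests on a statement about rings. Close the buffer into a ring by adding a site $0$ of dimension at most $2^{\ell A}$. This site has an arbitrary Hamiltonian $u_0$, and arbitrary couplings $\tilde h_0$ and $\tilde h_\ell$, of norm at most $A$, to layers $1$ and $\ell$. Let $H^{(k)}$ be the longer ring made of $k$ copies of this cell, with $\tilde h_\ell$ joining each cell to site $0$ of the next. Let $e_k$ be its ground energy divided by $k$, and put $e_\infty=\liminf_k e_k$. Then

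$$
e_\infty\ \le\ e_1+CA\mu^2/\ell. \tag{9}
$$

We derive Eq. (8) from Eq. (9) first. By the Gibbs variational principle and the minimax theorem, the left side of Eq. (8) equals

$$
S(\sigma)+S(\sigma')-\beta\,\mathrm{Tr}\,\sigma P_0-\beta\,\mathrm{Tr}\,\sigma'Q_0-\beta\Lambda\|\sigma_M-\sigma'_M\|_1 \tag{10}
$$

for some states $\sigma$ on $LM$ and $\sigma'$ on $MR$, where $S$ is the von Neumann entropy. Split $\sigma_M-\sigma'_M=\Delta_+-\Delta_-$ into positive and negative parts, each of trace $t$. The states

$$
\tilde\sigma=\frac{\sigma+\sigma_L\otimes\Delta_-}{1+t},\qquad \tilde\sigma'=\frac{\sigma'+\Delta_+\otimes\sigma'_R}{1+t}
$$

agree on $M$, and their marginals on $L$ and $R$ are unchanged. Each has moved by at most $2t$ in trace norm. Their total energy $\tilde E=\mathrm{Tr}\,\tilde\sigma P_0+\mathrm{Tr}\,\tilde\sigma'Q_0$ therefore differs from the original by at most $2t\Lambda$. By subadditivity, expression (10) is at most

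$$
S(\sigma_L)+S(\sigma'_R)+2\log d-\beta\tilde E. \tag{11}
$$

Let $\psi$ purify the common marginal on $M$, using a system $O$ of dimension $d$. By Uhlmann's theorem, there are channels $\mathcal N:O\to L$ and $\mathcal N':O\to R$ that turn $\psi$ into $\tilde\sigma$ and $\tilde\sigma'$. Define $K_L=-\log\mathcal N(I/d)$ on the support of $\mathcal N(I/d)$, and zero elsewhere. This support contains every output of $\mathcal N$. Define $K_R$ likewise from $\mathcal N'$. Positivity of relative entropy gives $S(\sigma_L)\le\mathrm{Tr}\,\sigma_LK_L$, and similarly for $R$.

Now use $O$ as site $0$ of the ring, with

$$
u_0=\mathcal N^\dagger(H_L-K_L/\beta)+\mathcal N'^\dagger(H_R-K_R/\beta),\qquad \tilde h_0=\mathcal N^\dagger(h_0),\qquad \tilde h_\ell=\mathcal N'^\dagger(h_\ell).
$$

Adjoints of channels do not increase operator norms, so Eq. (9) applies. Using $\psi$ as a trial state, we get

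$$
\beta e_1\le\beta\tilde E-S(\sigma_L)-S(\sigma'_R). \tag{12}
$$

Consider also the open chain $OMO'$, in which the $\mathcal N^\dagger$ terms act on $O$ and the $\mathcal N'^\dagger$ terms act on a second copy $O'$. For $k\ge2$, the ring $H^{(k)}$ is a sum of $k$ translates of this chain. The ground energy $E_{\rm op}$ of the chain is thus at most $e_\infty$.

Apply $\mathcal N\otimes\mathcal N'$ to a ground state of the open chain, obtaining a state $\omega$ on $LMR$. Every state is bounded by the identity, so

$$
\omega\le d^2\,\mathcal N(I/d)\otimes I_M\otimes\mathcal N'(I/d).
$$

Operator monotonicity of the logarithm gives $S(\omega)\ge\mathrm{Tr}\,\omega(K_L+K_R)-2\log d$. Consequently

$$
\log Z\ \ge\ S(\omega)-\beta\,\mathrm{Tr}\,\omega H\ \ge\ -\beta E_{\rm op}-2\log d\ \ge\ -\beta e_\infty-2\log d .
$$

Combining this with Eqs. (9), (11) and (12) proves Eq. (8).

We now prove Eq. (9). The partition function of $H^{(k)}$ is approximately the trace of the $k$th power of a spatial transfer matrix [12]. The largest eigenvalue of that matrix is controlled by $e_\infty$, and its trace detects $e_1$. We will show that few eigenvalues contribute to the trace.

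First we remove the high energies of site $0$. Shift $u_0$ so that its lowest eigenvalue is zero, and let $\Pi$ project onto $u_0\le(4\ell+4)A$. Let $\phi$ be a ground state of $H^{(1)}$, and put $\phi'=(1-\Pi)\phi$. The two couplings to site $0$ have total norm at most $2A$, so $H^{(1)}-e_1\ge u_0-4A$. The eigenvalue equation then gives

$$
4\ell A\|\phi'\|^2\le\langle\phi'|H^{(1)}-e_1|\phi'\rangle=\langle\Pi\phi|H^{(1)}-e_1|\Pi\phi\rangle=-\langle\phi'|\tilde h_0+\tilde h_\ell|\Pi\phi\rangle\le2A\|\phi'\|.
$$

Hence $\|\phi'\|\le1/(2\ell)$. Restricting site $0$ to the range of $\Pi$ raises $e_1$ by at most $2A/\ell$, and cannot lower $e_\infty$. We may therefore assume that the norms of the terms in a cell sum to at most $J=9\ell A$.

Next we discretize imaginary time. Split each of $h_1,\dots,h_{\ell-1}$ into its $s$ products. Let $\mathcal G(x)$ be the product of the factors $1-x\,t$, in a fixed order, as $t$ runs over these products, over $\tilde h_0$, and over $u_0,\dots,u_\ell$. For complex $z$, define

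$$
U_k(z)=\Big[\bigotimes_{\rm cells}e^{-z\tilde h_\ell/r}\ \bigotimes_{\rm cells}\mathcal G(z/r)\Big]^r .
$$

For $|x|\le c/(Js)$, the operator $\mathcal G(x)$ is the exponential of $-x$ times the sum of its terms, with a correction of norm $O(|x|^2J^2s^2)$ in the exponent. For any $\mathcal A$ and $\mathcal B$, the product $e^{-x\mathcal B}e^{-x\mathcal A}$ is the time-ordered exponential of $-x(\mathcal B+e^{-yx\mathcal B}\mathcal Ae^{yx\mathcal B})$ over $y\in[0,1]$. In our case each cell meets at most two of the mutually commuting terms of $\mathcal B=\sum\tilde h_\ell$. It follows that $U_k(z)$ is a time-ordered exponential, over unit time, of $-zH^{(k)}$ plus a perturbation of norm $O(k|z|^2J^2s^2/r)$.

Set $\tau=\ell^2$ and $r=\lceil C\tau^2J^2s^2\rceil$, so that this norm is at most $k/4$ for $|z|\le3\tau$. Then

$$
\|U_k(z)\|\le e^{k/4}\,\big\|e^{-(\mathrm{Re}\,z)H^{(k)}}\big\|,\qquad |\mathrm{Tr}\,U_1(\tau)|\ge\tfrac12e^{-\tau e_1}. \tag{13}
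$$

The first bound follows by differentiating the norm of an evolving vector. For the second, the Dyson series and Hölder's inequality show that $\mathrm{Tr}\,U_1(\tau)$ differs from $\mathrm{Tr}\,e^{-\tau H^{(1)}}$ by at most a fraction $e^{1/4}-1$ of the latter.

Each of the $\ell-1$ inner bonds of a cell carries $rs$ factors of the form $1-(z/r)\,b\otimes c$. Expand them, and let the pattern $\pi\in\{0,1\}^{rs}$ record which factors contribute their second term. Once all patterns are fixed, the trace factorizes across these bonds. For every $k\ge1$ we obtain

$$
e^{kze_\infty}\,\mathrm{Tr}\,U_k(z)=\mathrm{Tr}\,\mathcal T(z)^k,\qquad \mathcal T=\mathcal D\,T_1\,\mathcal D\,T_2\cdots\mathcal D\,T_{\ell-1},\qquad \mathcal D=\mathrm{diag}\big(z^{|\pi|}\big).
$$

Here $|\pi|$ is the Hamming weight. The matrices $T_j(z)$ contain the traces over the pieces between inner bonds, together with the scalar factors. They are entire in $z$ and independent of $k$.

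Let $\nu_1(z),\nu_2(z),\dots$ be the eigenvalues of $\mathcal T(z)$ in order of decreasing modulus. We have $|\nu_1|=\limsup_k|\mathrm{Tr}\,\mathcal T^k|^{1/k}$, and a cell has dimension at most $2^{2\ell A}$. With $Y=2\ell A$, Eq. (13) therefore gives

$$
\log|\nu_1(z)|\le Y+2J\max\{0,-\mathrm{Re}\,z\}\qquad(|z|\le3\tau). \tag{14}
$$

Put $\chi=rs+1$, so that $\log\chi=O(\mu)$. At most $\chi^m$ patterns have weight below $m$. Fix $m\ge1$ and an index $i\ge2\chi^m$. Among any $i$ distinct patterns, at least half have weight $m$ or more. The exterior power $\wedge^i\mathcal D$ thus vanishes at $z=0$ to order at least $im/2$. Exterior powers are multiplicative, so $\wedge^i\mathcal T$ vanishes to order at least $(\ell-1)im/2\ge i\kappa$, where $\kappa=\ell m/4$.

Vesentini's theorem states that the logarithm of the spectral radius of a holomorphic matrix function is subharmonic [13]. Apply it to $\wedge^i\mathcal T$ after dividing out the zero at the origin. It shows that

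$$
F(z)=\frac1i\sum_{j\le i}\log|\nu_j(z)|\qquad\text{and}\qquad F(z)-\kappa\log|z|
$$

are both subharmonic. Moreover, $F$ obeys the bound in Eq. (14).

Let $a=\min\{\kappa/(4eJ),\tau\}$. The maximum principle for $F-\kappa\log|z|$ on the disc $|z|\le ea$ gives

$$
F(z)\le Y+2eJa-\kappa\le Y-\kappa/2\qquad(|z|\le a).
$$

The circle $|z-\tau|=\tau$ lies in the right half plane, so $F\le Y$ on all of it. A fraction at least $a/(\pi\tau)$ of this circle lies in $|z|\le a$. The mean value inequality yields

$$
\log|\nu_i(\tau)|\le F(\tau)\le Y-\frac{\kappa a}{2\pi\tau}=Y-\frac m{8\pi}\min\Big\{\ell,\ \frac m{144\,e\,\ell A}\Big\}. \tag{15}
$$

Suppose that $\ell\ge16\pi\log\chi$, and let $m_0=\lceil C\ell A\log\chi\rceil$ with $C$ large. For $m\ge m_0$, Eq. (15) gives $|\nu_i(\tau)|\le e^Y\chi^{-2m}$ whenever $i\ge2\chi^m$. Summing over the ranges $2\chi^m\le i<2\chi^{m+1}$ and using Eq. (13), we find

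$$
\tfrac12e^{\tau(e_\infty-e_1)}\le|\mathrm{Tr}\,\mathcal T(\tau)|\le e^Y(2\chi^{m_0}+4)=e^{O(\ell A\mu^2)} .
$$

Taking logarithms and dividing by $\tau=\ell^2$ proves Eq. (9) in this case. If $\ell<16\pi\log\chi$, Eq. (9) follows from $e_\infty\le e_1+2A$, which is obtained by deleting the couplings $\tilde h_\ell$.

It remains to implement these operations and to find $W$. We fix

$$
\ell=\lceil\sqrt\beta\,\lambda\rceil,\qquad X=\sqrt\beta\,A\lambda .
$$

The quantities $d$, $K$, $\Lambda$, $\beta$ and $n$ are then all at most $e^{O(X)}$. By Eqs. (4) and (8), any $W$ for which $\Phi(W)$ is within $1$ of its minimum gives $p\ge e^{-O(X)}$.

We use block encodings [14]. A circuit encodes $B$ with normalization $a$ if $B/a$ is a block of its unitary. Sums and products of encoded operators can be encoded at polynomial cost. Suppose that $B$ is Hermitian, and that $f$ is bounded by one and is Hölder continuous with exponent $1/2$ and constant $c_f$. Then $f(B)$ can be encoded with normalization $4$ and error $\zeta$, using $\mathrm{poly}(a,c_f,1/\zeta)$ calls. This follows from Jackson's approximation theorem and Theorem 56 of Ref. [14]. Errors in the input encodings grow only polynomially (Lemma 22 of the same reference).

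Our Hamiltonians are sums of $O(n)$ explicit matrices of dimension $e^{O(X)}$, so they can be encoded with $e^{O(X)}$ gates. The partial traces in $F_i$ and $G_j$ are averages of $d^2$ conjugations. Hence $k_i$, $\Omega_m$ and $V_m$ can all be encoded with $\mathrm{poly}(e^X,1/\xi,1/\zeta)$ gates and $O(X)$ ancillas. The normalization of $V_m$ initially depends on $\xi$. To reduce it, we apply the function $x\mapsto\sqrt\delta\,x/e^2$, clipped to $[-1,1]$, to the Hermitian dilation of $V_m$. By Eq. (7), this encodes $\sqrt\delta\,V_m/e^2$ with normalization $4$. The implementation therefore loses only a constant factor in Eq. (4), however accurate we make it.

The function $\Phi$ is convex. Its gradient is $-\beta$ times the difference between the buffer marginals of the Gibbs states of $P$ and $Q$. In the Hilbert–Schmidt norm, the gradient is at most $2\beta$ and the set $\|W\|\le\Lambda$ has diameter at most $\Gamma=2\Lambda\sqrt d$. We run projected gradient descent [15] for $T$ steps, with gradients known to error $1/(2\Gamma)$. The average iterate is then within $O(\beta\Gamma/\sqrt T)+1/2$ of the minimum, so $T=O(\beta^2\Gamma^2)$ suffices. Each gradient is obtained by tomography of the buffer. To find a good $W$ with probability $1-\epsilon/8$, we need $e^{O(X)}\log(2/\epsilon)$ samples of the two halves, each accurate to $e^{-CX}$.

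We can now assemble the recursion. A subproblem is an interval of layers carrying some of the terms of Eq. (2), together with potentials of norm at most $\Lambda$ on its first and last $\ell$ layers. If it has at most $3\ell$ layers, we diagonalize it and prepare its Gibbs state directly. Otherwise we take $M$ to be its central $\ell$ layers. The old potentials then belong to $H_L$ and $H_R$, so Eq. (8) applies, and both $P$ and $Q$ are again subproblems. The number of layers in excess of $\ell$ is halved at each level, up to rounding. The depth is thus at most $k_*=\lceil\log_2n\rceil$.

To solve a subproblem with error $\epsilon$, we find $W$ and then attempt to merge up to $e^{CX}\log(2/\epsilon)$ times, using fresh samples each time. We take $\xi=\epsilon/16$, and we request the samples and the block encodings to accuracy $\epsilon e^{-CX}$. Post-selection amplifies errors by at most $O(1/p)=e^{O(X)}$. For large enough $C$, the total error, including all failure events, is at most $\epsilon$.

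At depth $k$ the required accuracy is $\epsilon e^{-CXk}$. The total number of calls is therefore at most

$$
e^{O(Xk_*)}\big(\log(2/\epsilon)+CXk_*\big)^{k_*}\le e^{O(Xk_*)}/\epsilon,
$$

where we used $y^k\le k!\,e^y$. Each call performs $e^{O(Xk_*)}\mathrm{poly}(1/\epsilon)$ operations of its own. This proves Eq. (3). At most two samples are stored per level, so the number of qubits is polynomial in $nA$ and $\log\beta$.

Finally, we prove the optimality statement. Fix $D\ge1$ and $0<\alpha\le2$. Consider nearest-neighbor Hamiltonians with bounded terms and local dimension $2^{O(\log^2N)}$, at $\beta=N^\alpha$. For these, Eq. (3) gives time $\exp(N^{D-1+\alpha/2}\,\mathrm{polylog}\,N)$. Suppose that their Gibbs states could be prepared with error $1/10$ in time $\exp(O(N^{D-1+\alpha/2-\eta}))$, where $0<\eta<\alpha/2$.

Dinur's PCP theorem [16] maps a 3SAT instance of size $v$, in polynomial time, to a constraint graph with $E\le v\,\mathrm{polylog}\,v$ edges, bounded degree and a fixed alphabet $\Sigma$. If the instance is satisfiable, so is the graph. Otherwise every assignment violates at least $cE$ edges. We now let $\ell=\lfloor N^{\alpha/2}/\log^3N\rfloor$, and choose the smallest $N$ with $\ell N^{D-1}\ge E$.

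Place the vertices at independent random lattice sites. Route each edge along $D$ straight legs, changing one coordinate at a time. Each leg lies on a uniformly random line of its direction. Splitting the edges into $O(1)$ matchings and applying the Chernoff bound shows that, with high probability, every line carries $O(\ell)$ legs and vertices.

Call a straight segment of $\ell$ sites a rod. Give each vertex a rod through its site. Cover each leg by rods so that consecutive ones share a site and no site is covered more than three times. Each edge becomes a chain of $O(N)$ rods between two vertex rods. We impose the original constraint on the last link of the chain and equality on all the others. Every site lies in $O(\ell)$ rods, and every rod takes part in $O(1)$ links.

Each rod $\mathsf r$ has its own hard-core particles, with colors in $\Sigma$. Its Hamiltonian $H_{\mathsf r}$ is the second-quantized Laplacian of the path, plus $\gamma_0(1-n_{\mathsf r})$, where $n_{\mathsf r}$ is the particle number and $\gamma_0=2/\ell^2$. The sequence of colors is conserved. For each sequence, the Jordan–Wigner transformation gives free fermions with Laplacian eigenvalues $4\sin^2(\pi k/2\ell)\ge4k^2/\ell^2$, for $0\le k<\ell$. Thus $H_{\mathsf r}\ge0$, and its zero-energy states consist of one uniformly spread particle. Vacating the lowest mode costs $\gamma_0$, and filling mode $k\ge1$ costs at least $\gamma_0k^2$.

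Label a rod by the color of its particle if $n_{\mathsf r}=1$, and by $\perp$ otherwise. The label $\perp$ counts as violating every link. For each link, add a projector $V$ that penalizes two particles at the shared site whose colors violate the link. The total Hamiltonian $\tilde H$ conserves all labels.

On a violated link we have

$$
H_{\mathsf r}+H_{\mathsf r'}+V\ge\gamma:=c/(\ell^2\log\ell).
$$

This is immediate if one label is $\perp$. Otherwise the operator is the Laplacian $\Delta$ of an $\ell\times\ell$ grid with a unit potential at one point $y_0$. Effective resistances in this grid are $O(\log\ell)$ [17], so $|f(y)|^2\le2|f(y_0)|^2+C\log\ell\,\langle f|\Delta|f\rangle$ for every $y$. Summing over $y$ gives the bound. Since each rod has $O(1)$ links,

$$
\tilde H\ \ge\ \tfrac12\sum_{\mathsf r}H_{\mathsf r}+c\gamma\,\#\{\text{violated links}\}. \tag{16}
$$

For an unsatisfiable instance, this implies $\tilde H\ge c_1\gamma E$ with a constant $c_1>0$.

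Eq. (16) also bounds the partition function when $\beta'\ge C\ell^2\log^2N$. The trace of $e^{-\beta'H_{\mathsf r}/2}$ is then $1+O(N^{-2})$ for each color label and $O(N^{-2})$ for $\perp$. Each violated link contributes a factor of at most $N^{-2}$. Sum over the labels along each chain, dropping its last link. Every vertex rod contributes $O(1)$, and each of the $O(EN)$ other rods contributes $1+O(N^{-2})$. Hence $\mathrm{Tr}\,e^{-\beta'\tilde H}\le e^{O(E)}$.

Let $H$ be the compression of $\tilde H$ to states with at most $C\log N$ particles on each lattice site. It is a nearest-neighbor Hamiltonian with local dimension $2^{O(\log^2N)}$. Apart from an additive constant, its terms have norm $O(\log N)$. After rescaling, the supposed algorithm prepares its Gibbs state at an inverse temperature $\beta_0=cN^\alpha/\log N\ge c\,\ell^2\log^5N$. By eigenvalue interlacing, compression preserves both the energy lower bound and the upper bound on the partition function.

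If the instance is satisfiable, $\tilde H$ has a zero-energy state with one uniformly spread particle on each rod. The occupation of a site is then a sum of $O(\ell)$ independent variables, each equal to one with probability $1/\ell$. By taking the constant in the cutoff large, we make the discarded weight smaller than any prescribed inverse power of $N$. So $H$ has ground energy at most $1/\beta_0$. Jensen's inequality now gives

$$
e^{\beta_0\langle H\rangle/2}\le\frac{\mathrm{Tr}\,e^{-\beta_0H/2}}{\mathrm{Tr}\,e^{-\beta_0H}}\le e^{O(E)},
$$

so $\langle H\rangle=O(E/\beta_0)=o(\gamma E)$. Since $H\ge0$, Markov's inequality shows that one energy measurement to precision $c_1\gamma E/4$ separates the two cases. Phase estimation performs it in time quasi-polynomial in $N$. Because $N^{D-1+\alpha/2}\le v\,\mathrm{polylog}\,v$, we have decided the instance in time $\exp(O(v^{1-\eta'}))$ for some $\eta'>0$.

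In summary, merging overlapping regions lowers the worst-case exponent for thermal state preparation from $\beta N^{D-1}$ to $\sqrt\beta\,N^{D-1}$, up to logarithms and in every dimension. The partition function can be estimated to relative error $\epsilon$ within the same time bound, by measuring its ratios along a sequence of nearby temperatures. The length $\sqrt\beta$ is the distance over which a particle diffuses in imaginary time $\beta$, as anticipated in Ref. [7]. It sets both the thickness of our buffer and the length of the rods in the reduction.

Several improvements may be possible. The factor $\log n$ in Eq. (3) comes from the depth of the recursion, and we do not know how to remove it. In particular, we have not obtained time $e^{\tilde O(\sqrt\beta)}\mathrm{poly}(N)$ for chains. A compact description of $W$ would reduce the classical memory. Our reduction uses sites of $O(\log^2N)$ qubits, and we leave open its extension to fixed local dimension.

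---

[1] E. Bilgin and S. Boixo, Phys. Rev. Lett. **105**, 170405 (2010).

[2] D. Poulin and P. Wocjan, Phys. Rev. Lett. **103**, 220502 (2009).

[3] T. Bergamaschi and C.-F. Chen, arXiv:2510.08533.

[4] L. Kim, arXiv:2610.01190. See also C. Rouzé and D. Stilck França, arXiv:2610.03578, and H. Chen and Z. Ding, arXiv:2610.05848.

[5] S. Pilatowsky-Cameo, G. Styliaris, A. Bakshi, and D. Malz, arXiv:2609.35973.

[6] A. Molnar, N. Schuch, F. Verstraete, and J. I. Cirac, Phys. Rev. B **91**, 045138 (2015).

[7] T. Kuwahara, Á. M. Alhambra, and A. Anshu, Phys. Rev. X **11**, 011047 (2021).

[8] N. Guo, B. Cheng, P. Rebentrost, and F. Pan, arXiv:2612.15446.

[9] D. Poulin and M. B. Hastings, Phys. Rev. Lett. **106**, 080403 (2011).

[10] S. O. Scalet, A. Capel, A. N. Chowdhury, H. Fawzi, O. Fawzi, I. H. Kim, and A. Tikku, arXiv:2504.17405.

[11] I. Arad, A. Kitaev, Z. Landau, and U. Vazirani, arXiv:1301.1162.

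[12] M. Suzuki, Phys. Rev. B **31**, 2957 (1985).

[13] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 6.4.

[14] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838.

[15] S. Bubeck, Found. Trends Mach. Learn. **8**, 231 (2015), Sec. 3.1.

[16] I. Dinur, J. ACM **54**, 12 (2007). We use the version of quasi-linear size, together with the degree reduction given there.

[17] A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky, and P. Tiwari, Comput. Complexity **6**, 312 (1996).
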